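\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\Imk}{|{\rm Im}\,\kappa|}

\begin{document}

\title{Kaon Mixing Bounds on CP Violation in\\ Doubly Cabibbo Suppressed $D$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements of charm mixing and of the angle $\gamma$ are interpreted assuming that the $c\to du\bar s$ amplitude conserves CP. The model-independent argument for this, due to Bergmann and Nir, has one exception: a scalar diquark, for which a 30\% effect was left open. We remove the exception. Together with the Cabibbo favored weak interaction, the new operator contributes to $\epsilon_K$. Barring cancellations against unrelated contributions, the short distance term limits the CP violating fraction of the decay amplitude to $3\times10^{-3}$. There is also a larger long distance term. We show by a QCD inequality that it has the same sign in the chiral limit, and its large-$N_c$ value tightens the limit to $3\times10^{-4}$. We then show that exactly seven gauge invariant operators avoid tree level meson mixing, and we obtain the contribution of each to $\epsilon_K$. Three are vector operators and give at most a few per mille. For the four scalar operators we have only estimates, which allow between a few per mille and several percent.
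\end{abstract}

\maketitle

\section{Introduction}

In the standard model (SM), the doubly Cabibbo suppressed (DCS) decay $D^0\to K^+\pi^-$ and the Cabibbo favored (CF) decay $\bar D^0\to K^+\pi^-$ are generated by
\begin{align}
{\cal H}_{\rm DCS}&=\hat G\,V_{cd}^*V_{us}\,(\bar d\gamma^\mu P_Lc)(\bar u\gamma_\mu P_Ls),\label{DCS}\\
{\cal H}_{\rm CF}&=\hat G\,V_{cs}V_{ud}^*\,(\bar c\gamma^\mu P_Ls)(\bar d\gamma_\mu P_Lu),\label{CF}
\end{align}
where $\hat G=4G_F/\sqrt2$. Each amplitude has a single weak phase. If New Physics adds an operator with the flavors of (\ref{DCS}) and a Fermi constant $G_N$, CP violation in the decay is governed by the imaginary part of
\begin{equation}\label{kappa}
\kappa=\frac{G_N}{G_FV_{cd}^*V_{us}}\,.
\end{equation}

Global analyses set ${\rm Im}\,\kappa=0$. The latest LHCb combination does so, and determines the dispersive phase of $D^0$--$\bar D^0$ mixing to about $10^{-2}$~\cite{comb}. The direct asymmetry, $A_{K\pi}=(-0.7\pm0.6)\%$~\cite{AKpi}, tests the assumption only in combination with an unknown strong phase.

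The theoretical support cited in Ref.~\cite{comb} is the work of Bergmann and Nir~\cite{BN}. They surveyed the bosons that could mediate the decay and found that meson mixing rules out a significant CP violating effect for all but one. The exception is a scalar diquark coupled to right-handed quarks. For it they obtained only $G_N\lesssim0.3\,G_F$, and concluded that a CP violating contribution of order 30\% is possible. D'Ambrosio and Gao~\cite{DG} then argued that diquarks with left-handed or mixed couplings can give large effects too. Dijet searches have since limited the moduli of such couplings, for narrow resonances lighter than 5~TeV that decay to jets~\cite{BGM}. We know of no bound on these cases that is independent of the mass and decay modes of the mediator.

Here we derive such bounds. The product of (\ref{CF}) with any operator that has the flavors of (\ref{DCS}) carries $\Delta S=2$ and $\Delta C=0$. It therefore contributes to $\epsilon_K$, linearly in $\kappa$. Ref.~\cite{BN} used this fact for $W_R$ exchange, following Refs.~\cite{LR}, but not for diquarks. The $W$--diquark box is known from supersymmetry without $R$-parity~\cite{RPV,Slavich}, where it was evaluated for heavy internal quarks. The term that matters for us contains an up quark and was discarded there because it is proportional to $m_u$. We find that this term is restrictive, and that chiral symmetry breaking supplies a larger one with no factor of $m_u$.

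Our tools are borrowed from other problems. They are the renormalization of double insertions~\cite{double}, the replacement of a quark mass by a condensate in $D^0$--$\bar D^0$ mixing~\cite{cond}, the soft meson reduction of left-right operators~\cite{soft}, and Witten's positivity argument for current correlators~\cite{Witten}, which we extend to a pair of four-quark operators. As in Ref.~\cite{BN}, we take the new particles to be heavier than about 100~GeV, and we assume that the contribution under study is not cancelled by unrelated ones.

Section~\ref{models} treats the individual mediators. Section~\ref{general} shows that they cover all operators that escape tree level mixing. Section~\ref{conc} contains our conclusions.

\section{Specific Models}\label{models}

\subsection{The Induced $\Delta S=2$ Amplitude}

One loop calculation serves for all the models. We write
\begin{gather}
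{\cal H}_N=\hat G\,V_{cd}^*V_{us}\,(r\,O+r'O'),\nonumber\\
O=(\bar d_i\Gamma_1c_i)(\bar u_j\Gamma_2s_j),\qquad
O'=(\bar d_i\Gamma_1c_j)(\bar u_j\Gamma_2s_i),\label{HN}
\end{gather}
where $i,j$ are color indices. After QCD corrections and a Fierz transformation, Eq.~(\ref{CF}) becomes
\begin{equation}
{\cal H}_{\rm CF}=\hat G\,V_{cs}V_{ud}^*\;\bar c_i\gamma_\mu P_Lu_j\left(C_2J^\mu_{ji}+C_1\delta_{ij}J^\mu_{kk}\right),\qquad
J^\mu_{ji}=\bar d_j\gamma^\mu P_Ls_i .
\end{equation}
Contracting the charm and up fields replaces $c\,\bar u$ in (\ref{HN}) by
\begin{equation}
{\cal M}(J)=-i\int\!\frac{d^4k}{(2\pi)^4}\,S_c(k+q)\,\sla JP_L\,S_u(k),
\end{equation}
where $q=iD$ acts on $J$ and $S_f=i/(\sla k-m_f)$. We add to $S_u$ the condensate term $(2\pi)^4\delta^4(k)\,\sigma$, with $\sigma=-\vev{\bar uu}/12>0$. Neglecting $m_u^2$, the logarithmic part of the integral is
\begin{equation}
\ell\int_0^1\!dx\,\Big\{\big[xm_c^2-x(1-x)q^2\big]\sla JP_R-\big[(1-x)\sla q+m_c\big]\sla JP_L\big[m_u-x\sla q\big]\Big\},
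\end{equation}
where $\ell=L/16\pi^2$ and $L=\ln(M_W^2/m_c^2)=8.3$. For $q^2\ll m_c^2$ we get
\begin{align}
{\cal M}(J)={}&\ell\left[\frac{m_c^2}{2}\sla J+\frac13\left(\sla q\;q\!\cdot\!J-q^2\sla J\right)\right]P_R+\frac{\ell m_c}{2}\,\sla J\sla qP_R\nonumber\\
&-\left(\frac{\ell m_u}{2}+\frac{\sigma}{m_c^2}\right)\sla q\sla JP_L-\left(\ell m_um_c+\frac{\sigma}{m_c}\right)\sla JP_L .\label{master}
\end{align}
The four terms correspond to the four chiralities of $c$ and $u$. The $\sigma$ terms are the vacuum saturation values of six-quark operators, in which only the charm field is contracted. The induced Hamiltonian is $\hat G^2\xi X$, where $\xi=V_{cs}V_{ud}^*V_{cd}^*V_{us}\simeq-0.048$ and
\begin{gather}
X=a\;\bar d_i\Gamma_1{\cal M}(J_{ji})\Gamma_2s_j+b\;\bar d_i\Gamma_1{\cal M}(J_{jj})\Gamma_2s_i,\nonumber\\
a=rC_2,\qquad b=rC_1+r'C_0,\qquad C_0\equiv C_2+3C_1.\label{X}
\end{gather}
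As a check, Eqs.~(\ref{master}) and (\ref{X}) reproduce the charm logarithms of the SM box and of the $W_L$--$W_R$ box.

The mixing amplitude is $M_{12}=\hat G^2\xi\vev X/2m_K$, with $\vev X=\langle K^0|X|\bar K^0\rangle$. It shifts $|\epsilon_K|$ by $0.69\,|{\rm Im}\,M_{12}|/\Delta m_K$. The measured value is $2.23\times10^{-3}$ and the SM prediction of Ref.~\cite{BGS} is $2.16(18)\times10^{-3}$. In view of the spread in $|V_{cb}|$ we allow a shift as large as $10^{-3}$. We also require $2|{\rm Re}\,M_{12}|<\Delta m_K$. Then
\begin{equation}\label{limit}
|{\rm Im}\vev X|\lesssim1.0\times10^{-7}\GeV^6,\qquad|{\rm Re}\vev X|\lesssim3.3\times10^{-5}\GeV^6 .
\end{equation}
We neglect the phase of $\xi$, which is $6\times10^{-4}$ and affects the first limit by at most 20\%.

We need the operators
\begin{equation}
\cQ_1=(\bar d\gamma^\mu P_Ls)^2,\qquad\cQ_2=(\bar dP_Rs)^2,\qquad\cQ_4=(\bar dP_Ls)(\bar dP_Rs),
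\end{equation}
and the color-crossed partners $\cQ_3$ of $\cQ_2$ and $\cQ_5$ of $\cQ_4$. Their matrix elements are
\begin{gather}
\vev{\cQ_1}=\tfrac23f_K^2m_K^2B_1,\qquad
\vev{\cQ_{2,3,4,5}}=\left(-\tfrac56B_2,\ \tfrac16B_3,\ B_4,\ \tfrac13B_5\right)\cN,\nonumber\\
\cN=\frac{f_K^2m_K^4}{2(m_s+m_d)^2}.
\end{gather}
In the $\overline{\rm MS}$ scheme at 3~GeV, lattice QCD gives $B_{1,\dots,5}=0.524,\ 0.479,\ 0.746,\ 0.897,\ 0.688$~\cite{RBC}. At that scale we use $m_{u,d,s}=1.95,\ 4.2,\ 84.5$~MeV, $m_c=0.99$~GeV and $\vev{\bar uu}=-(281~{\rm MeV})^3$~\cite{FLAG}. With $f_K=155.7$~MeV this gives $\cN=0.094\GeV^4$. The six-quark terms arise at $\mu=m_c(m_c)=1.27$~GeV. Since $m_c\sigma$ and $m_c^2\cN$ are scale independent, their size is set by
\begin{equation}
\Sigma\equiv\left.\frac{\sigma\cN}{m_c}\right|_{\mu=m_c}=6.5\times10^{-5}\GeV^6 .
\end{equation}

We sum the leading QCD logarithms with $\beta_0=8$, midway between its four- and five-flavor values. It is convenient to use
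\begin{equation}
y=\frac{\alpha_s(M_W)}{\alpha_s(\mu)}=1-0.0764\,\ln\frac{M_W^2}{\mu^2},
\end{equation}
which equals $y_c=0.366$ at $m_c$ and $y_3=0.498$ at 3~GeV. An operator with anomalous dimension $\gamma\,\alpha_s/4\pi$ has a coefficient proportional to $y^{\gamma/16}$ and a matrix element proportional to $y^{-\gamma/16}$. The operators $\cQ_1$, $\cQ_4$ and $\cQ_5-\cQ_4/3$ have $\gamma=4$, $-16$ and $2$, respectively~\cite{BMU}. Masses scale as $y^{-1/2}$, and $C_\pm\equiv C_2\pm C_1$ are $C_+=y^{1/4}$ and $C_-=y^{-1/2}$.

Each interval of $\ln\mu^2$ contributes to the $\ell$ terms with coefficients, masses and operators renormalized at that $\mu$. The resummation therefore amounts to averaging these terms over $y_c<y<1$. We denote the average by a bar:
\begin{equation}\label{avg}
\overline{y^p}=\frac{1-y_c^{\,p+1}}{(p+1)(1-y_c)}.
\end{equation}
Subleading logarithms are not included, so our numbers are uncertain by some tens of percent. We quote $\kappa$ at $\mu=M_W$.

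\subsection{Triplet Diquark with Right-Handed Couplings}\label{RR}

The case left open in Ref.~\cite{BN} is a scalar $\cS({\bf3},{\bf1},-1/3)$ with the interaction $\lambda_{mn}\,\epsilon^{ijk}\cS_i\,u_{Rmj}d_{Rnk}+{\rm h.c.}$ and mass $M$. Its exchange gives (\ref{HN}) with $\Gamma_1\otimes\Gamma_2=\gamma^\mu P_R\otimes\gamma_\mu P_R$ and
\begin{equation}
r=-r'=\kappa,\qquad G_N=\frac{\lambda_{11}^*\lambda_{22}}{4\sqrt2M^2}.
\end{equation}
We keep $r_\pm\equiv(r\pm r')_{\mu=M_W}$ general for later use. Only the last term of (\ref{master}) contributes, and a Fierz transformation gives
\begin{equation}\label{XRR}
X=-4\left(\ell m_um_c+\frac{\sigma}{m_c}\right)(a\,\cQ_4+b\,\cQ_5),
\end{equation}
where
\begin{equation}
a+\frac b3=\frac23r_+y^{1/2}+\frac13r_-y^{-1},\qquad
b=\frac{r_+}4\left(5y^{1/2}-3y^{-1/4}\right)+\frac{r_-}4\left(y^{-1}-3y^{-1/4}\right).
\end{equation}
The product $m_um_c\vev{\cQ_4}$ is scale independent, and $\vev{\cQ_5-\cQ_4/3}/\vev{\cQ_4}=-0.078\,(y_3/y)^{9/8}$. The short distance term is therefore
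\begin{align}
\vev X_{\rm SD}&=-4\ell m_um_c\vev{\cQ_4}\;\overline{\left[a+b/3-0.078\,b\,(y_3/y)^{9/8}\right]}\nonumber\\
&=-(1.85\,r_++1.90\,r_-)\times10^{-5}\GeV^6 .\label{SD}
\end{align}

Loop momenta above $M_W$ do not undo this term. If we restore the diquark propagator and the unitary gauge $W$ propagator, the box is finite and $L$ is replaced by
\begin{equation}
\int_0^\infty\!\frac{M^2\,(M_W^2+t/4)\;dt}{(t+m_c^2)(t+M_W^2)(t+M^2)}
\simeq L+\frac{M^2/4-M_W^2}{M^2-M_W^2}\ln\frac{M^2}{M_W^2}.
\end{equation}
This is the light quark analogue of the integral in Ref.~\cite{Slavich}. It equals $0.94L$ at $M=100$~GeV and grows with $M$.

The $\sigma$ term in (\ref{XRR}) is an order of magnitude larger than the $m_u$ term, so Eq.~(\ref{SD}) is of no use until we control it. We parametrize the full $m_u$-independent amplitude as
\begin{align}
\vev X_{\rm LD}&=-4\Sigma\left(\tfrac23B_+r_+y_c^{1/2}+\tfrac13B_-r_-y_c^{-1}\right)\nonumber\\
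&=-(10.5\,B_+r_++23.8\,B_-r_-)\times10^{-5}\GeV^6,\label{LD}
\end{align}
so that vacuum saturation means $B_\pm=1$. We now show, with no expansion in $1/m_c$ or $1/N_c$, that
\begin{equation}\label{pos}
B_\pm\geq0\qquad{\rm for}\quad m_u=m_d=m_s\to0 .
\end{equation}

First we remove the kaons. Let $O^R_\pm=O\pm O'$, and let $O^L_\pm$ be the operators that multiply $C_\pm$ in ${\cal H}_{\rm CF}$. Under the chiral $SU(2)\times SU(2)$ that acts on $(d,s)$, the product $\int d^4x\,O^R_\alpha(x)O^L_\beta(0)$ transforms as $({\bf3},{\bf3})$. Every state between the two vertices carries charm, so there are no Goldstone poles. By the soft kaon theorem, the $K^0$--$\bar K^0$ matrix element is then a constant, fixed by the representation and the decay constant, times the Euclidean correlator
\begin{equation}
\Pi_{\alpha\beta}=\int d^4x\,\langle0|O^R_\alpha(x)\,\tilde O^L_\beta(0)|0\rangle .
\end{equation}
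Here $\tilde O^L\sim(\bar cd)(\bar su)$ is $O^L$ with $d\leftrightarrow s$. Both $O^R_\pm$ and $\tilde O^L_\pm$ have parity $\pm$ under $u\leftrightarrow d$, so $\Pi_{+-}=\Pi_{-+}=0$. Vacuum saturation is chirally covariant and obeys the same soft kaon relation. Hence $B_\pm$ is the ratio of $\Pi_{\pm\pm}$ to its vacuum saturation value.

Next we fix the sign of $\Pi_{\pm\pm}$. Write $\int d^4x\,O^R_\pm=\Psi_{ABCD}\,\bar d_Ac_B\bar u_Cs_D$, where each index runs over position, spin and color. For Euclidean Dirac matrices $(\gamma_\mu P_R)^\dagger=\gamma_\mu P_L$, and so $\int d^4x\,\tilde O^L_\pm=\Psi^*_{ABCD}\,\bar c_Bd_A\bar s_Du_C$. The four flavors are distinct, so in a fixed gauge field there is a single Wick contraction, and its sign is positive. Each line joins a right-handed field to a left-handed one. It therefore picks out the part of $(\sla D+m_f)^{-1}$ that commutes with $\gamma_5$,
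\begin{equation}
{\cal E}_f=\frac{m_f}{m_f^2-\sla D^{\,2}} .
\end{equation}
As Witten noted~\cite{Witten}, this is a positive operator, because $\sla D$ is anti-Hermitian. Transposes and tensor products of positive operators are positive, and so is the gauge field measure. For a space-time volume $\Omega$ we thus have
\begin{equation}
\Omega\,\Pi_{\pm\pm}=\left\langle\Psi^\dagger\left({\cal E}_d\otimes{\cal E}_c^T\otimes{\cal E}_u\otimes{\cal E}_s^T\right)\Psi\right\rangle_{\rm gauge}\geq0 .
\end{equation}
Vacuum saturation is the same expression with the positive kernels ${\cal E}_{u,d,s}=\sigma$ and ${\cal E}_c=\delta^4(x-x')/m_c$, so it is positive too.

Finally, renormalization preserves the sign. In the chiral limit, the first term in the short distance expansion of $O^R(x)\tilde O^L(0)$ with a vacuum expectation value is a six-quark operator times $m_c/x^2$. This is integrable, so no subtraction is needed, and $O_\pm$ renormalize by positive factors. This establishes (\ref{pos}) under the usual premises of QCD inequalities, namely $\bar\theta=0$ and a regulator that respects chiral symmetry.

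The size of $B_\pm$ follows at leading order in $1/N_c$ and $1/m_c$. For large $N_c$ the weights $2/3$ and $1/3$ in (\ref{LD}) both become $1/2$. The coefficient of $rC_1$ is then proportional to $B_+-B_-$. This term has one color loop fewer than the $r'C_1$ term, so $B_+=B_-$. In the $r'C_1$ term the $\bar uc$ pair is a color singlet at both vertices. Its loop factorizes and leaves $-4(\sigma/m_c)N_c\vev{\cQ_5}=-4\Sigma B_5$. Thus
\begin{equation}\label{Bval}
B_\pm\simeq B_5(m_c)=0.897-0.209\,(y_3/y_c)^{9/8}=0.60 .
\end{equation}

For the diquark, $r_+=0$ and $r_-=2\kappa$, so that
\begin{equation}
\vev X=-(3.8+48\,B_-)\,\kappa\times10^{-5}\GeV^6 .
\end{equation}
Comparing with (\ref{limit}), we obtain our main result:
\begin{equation}\label{main}
\Imk\lesssim
\begin{cases}
3\times10^{-3}&\text{for any }B_-\geq0,\\
3\times10^{-4}&\text{for }B_-=0.6 .
\end{cases}
\end{equation}
The first line could fail only if corrections to the chiral limit reversed the sign of $B_-$. The second is equivalent to $|{\rm Im}\,\lambda_{11}^*\lambda_{22}|\lesssim10^{-3}(M/{\rm TeV})^2$. For $B_-=0.6$, the $\Delta m_K$ limit also gives $|\kappa|\lesssim0.1$, that is, $|G_N|\lesssim5\times10^{-3}\,G_F$.

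In naive factorization, the new $D^0\to K^+\pi^-$ amplitude relative to the SM one has magnitude
\begin{equation}\label{rho}
\rho\,|\kappa|\equiv\left|\frac{r+r'/3}{C_2+C_1/3}\right|_{\mu=m_c}.
\end{equation}
For the diquark $\rho=1.0$, so Eq.~(\ref{main}) applies directly to the CP violating fraction of the amplitude.

\subsection{Sextet Diquarks and Right-Handed Vector Bosons}

A color sextet diquark gives $(r,r')=(\kappa,\kappa)$, and a $W_R$ gives $(\kappa,0)$. A color octet partner of the $W_R$ gives $(-\kappa/3,\kappa)$. From (\ref{SD}) and (\ref{LD}),
\begin{equation}
\frac{|\vev X/\kappa|}{10^{-5}\GeV^6}=
\begin{cases}
3.7+21B_+&\text{(sextet)},\\
3.8+10.5B_++24B_-&(W_R),\\
|1.3-7B_++32B_-|&\text{(octet)}.
\end{cases}
\end{equation}
In the first two cases the inequality (\ref{pos}) gives $\Imk\lesssim3\times10^{-3}$. With (\ref{Bval}) the three bounds are $6\times10^{-4}$, $4\times10^{-4}$ and $6\times10^{-4}$. For the $W_R$, our short distance bound is close to the value $0.002$ in Ref.~\cite{BN}, and the long distance term improves on that value by a factor of five.

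\subsection{Triplet Diquark with Left-Handed Couplings}\label{LL}

The scalar of Section~\ref{RR} can also couple to two quark doublets, $Q_mQ_n$. This bilinear is antisymmetric in both color and weak isospin, and is therefore symmetric in flavor. Ref.~\cite{BN} took it to be antisymmetric and so discarded it. Its diagonal couplings do mediate the decay, without tree level mixing~\cite{DG}.

Now $\Gamma_1\otimes\Gamma_2=\gamma^\mu P_L\otimes\gamma_\mu P_L$ and $r=-r'=\kappa$ at $M_W$. Up to terms of relative order $m_K^2/m_c^2$, Eq.~(\ref{master}) gives
\begin{equation}
X=-\ell m_c^2(a+b)\,\cQ_1,\qquad a+b=\kappa\left(y^{-1}-y^{-1/4}\right).
\end{equation}
This vanishes without QCD corrections, but not after resummation. Since $m_c^2\vev{\cQ_1}\propto y^{-5/4}$, we have
\begin{equation}
\vev X=-\kappa\,\ell\left[m_c^2\vev{\cQ_1}\right]_{3\GeV}\,y_3^{5/4}\left(\overline{y^{-9/4}}-\overline{y^{-3/2}}\right)
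=-5.0\,\kappa\times10^{-5}\GeV^6,
\end{equation}
and therefore
\begin{equation}\label{LLbound}
\Imk\lesssim2\times10^{-3}.
\end{equation}
Two-loop matching at the weak scale may add a term with no factor of $m_c^2$. We have not computed it. It would weaken (\ref{LLbound}) only through an accidental cancellation against the charm mass term.

Charm mixing gives an independent constraint that does not rely on QCD corrections. We interchange $(c,u)\leftrightarrow(s,d)$ in the $\ell$ terms of (\ref{master}). The terms quadratic in $q$ then dominate, with $q^2\simeq m_c^2$. At lowest order in $\alpha_s$ and $1/m_c$, the equations of motion give $X_D=\frac23\ell m_c^2\kappa\,(\cQ_3^D-\cQ_2^D)$, where $\vev{\cQ_3^D-\cQ_2^D}=0.20\GeV^4$~\cite{FNAL}. To avoid circularity we use only the $K^+K^-$ and $\pi^+\pi^-$ modes. They measure $|\Delta Y|=2|{\rm Im}\,M_{12}^D|/\Gamma_D$, with the result $\Delta Y=(-1.0\pm1.1\pm0.3)\times10^{-4}$~\cite{DY}. At two standard deviations $|{\rm Im}\vev{X_D}|\lesssim1.9\times10^{-5}\GeV^6$, or $\Imk\lesssim3\times10^{-3}$.

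\subsection{Scalars with Couplings of Both Chiralities}\label{mixed}

A diquark may couple to $QQ$ at one vertex and to $u_Rd_R$ at the other~\cite{DG}. Likewise, a scalar doublet may couple to $\bar Qu_R$ at one vertex and to $\bar Qd_R$ at the other. Neither possibility requires tree level mixing. In (\ref{HN}) we then replace $rO+r'O'$ by $e_1E_1+e_2E_2$, where
\begin{equation}
E_1=(\bar d_iPc_i)(\bar u_jPs_j)-(u\leftrightarrow d),\qquad
E_2=(\bar d_iPc_j)(\bar u_jPs_i)-(u\leftrightarrow d),
\end{equation}
and $P=P_R$ or $P_L$. At the weak scale we take $(e_1,e_2)=\kappa(1,0)$ for a color singlet, $\kappa(1,-1)$ for the diquark, and $\kappa(-1/3,1)$ for a color octet. For each chirality we shall meet matrix elements that are not known from the lattice, and we have no analogue of (\ref{pos}). The numbers in this subsection are therefore estimates.

In our basis the anomalous dimensions of Ref.~\cite{BMU} read
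\begin{equation}\label{adm}
\gamma\begin{pmatrix}E_1\\E_2\end{pmatrix}=\frac13\begin{pmatrix}-76&20\\-40&8\end{pmatrix}\begin{pmatrix}E_1\\E_2\end{pmatrix},\qquad
\gamma\begin{pmatrix}\cQ_2\\\cQ_3\end{pmatrix}=\frac13\begin{pmatrix}-28&4\\16&32\end{pmatrix}\begin{pmatrix}\cQ_2\\\cQ_3\end{pmatrix}.
\end{equation}
It follows that
\begin{equation}\label{erun}
(e_1,e_2)=k_1\,(1,-0.274)\,y^{-1.355}+k_2\,(1,-1.826)\,y^{-0.0615},
\end{equation}
with $k_{1,2}$ fixed at $y=1$. In (\ref{rho}) the numerator becomes $(7e_1+5e_2)\,m_K^2/(6m_cm_s)$. This gives $\rho\simeq7$, 3 and 2 for the singlet, the diquark and the octet.

Below we set $m_d=0$, so that $q\cdot J=m_s\,\bar dP_Rs$. We number the fields of a $\Delta S=2$ operator as $(\bar d_1s_2)(\bar d_3s_4)$. The second pair is the one in $J$, so $q=p_3+p_4$.

\paragraph*{The case $P=P_R$.}
The first terms of $E_{1,2}$ give $R=\bar d\sla J\sla qP_Rs$, in the two color flows $R_a$ and $R_b$ of (\ref{X}). The $(u\leftrightarrow d)$ terms contain a closed loop, $\bar uP_Rc\to-{\rm Tr}\,(P_R{\cal M})=-\ell m_c\,q\cdot J$.

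The Dirac structure of $R$ is Fierz symmetric under $1\leftrightarrow3$, which exchanges the two flows. In $R_a+R_b$ we may therefore replace $q$ by $(p_4-p_2)/2$, and the equations of motion give
\begin{equation}\label{Rid}
R_a+R_b=m_s(2\cQ_2+2\cQ_3-\cQ_1),\qquad R_b=m_s\cQ_2+T .
\end{equation}
Here $T=\frac12\,\bar d\,[\sla J,\sla q]P_Rs$, with color singlet bilinears. We obtain
\begin{align}
X=\frac{\ell m_c}2\Big\{&e_1\big[(C_++2C_0)\,m_s\cQ_2+C_2\,m_s(2\cQ_3-\cQ_1)-C_-T\big]\nonumber\\
{}+{}&e_2\big[(C_0+2C_1)\,m_s\cQ_2+2C_2\,m_s\cQ_3+C_0T\big]\Big\}.\label{X7}
\end{align}

We need the running of $T$. At one loop $\gamma=-\sum_{m<n}{\bf t}_m\cdot{\bf t}_n\,\gamma_{mn}$, where ${\bf t}_m$ are color generators and $\gamma_{mn}$ is the anomalous dimension in an Abelian theory in which only lines $m$ and $n$ are charged. It is $-6$, $0$ or $2$ when these lines form a scalar, vector or tensor bilinear, plus 6 for an explicit mass on either line.

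Let $A=m_4(\bar d_1P_Rs_2)(\bar d_3P_Rs_4)$ and $V=m_2(\bar d_1\gamma^\mu P_Ls_2)(\bar d_3\gamma_\mu P_Ls_4)$, and let a prime denote $1\leftrightarrow3$. Let $G$ be $R$ with $q\to(p_3-p_1)/2$. The equations of motion give
\begin{equation}
T=-T'+A+A'-V=G+A'-\tfrac12V .
\end{equation}
The structures $T$, $T'$ and $G$ are each a tensor bilinear times a vector bilinear, in the pairings $(12)(34)$, $(23)(14)$ and $(13)(24)$ respectively. For $G$ this follows from the Gordon identity. Hence
\begin{gather}
(\gamma_{12}+\gamma_{34})T=2T,\qquad(\gamma_{14}+\gamma_{23})T=2T+8A-4V,\nonumber\\
(\gamma_{13}+\gamma_{24})T=2T-8A+4V,
\end{gather}
and with the color factors
\begin{equation}\label{gT}
\gamma\,T=\tfrac83T+m_s\left(8\cQ_3-\tfrac83\cQ_2-\tfrac83\cQ_1\right).
\end{equation}

We write $\vev T=-\frac16B_T\,m_s\cN$ at 3~GeV. A tensor current cannot create a kaon, so $B_T=0$ at large $N_c$. Vacuum saturation together with (\ref{Rid}) gives $B_T=1$. For the similar operator $\cQ_2+2\cQ_3$, the lattice value is 0.3 of the vacuum saturation value. We therefore assume $0\leq B_T\leq1$. With $z=y/y_3$, the solution of (\ref{adm}) and (\ref{gT}) is
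\begin{align}
\vev{\cQ_1}/\cN&=0.022\,z^{-5/4},\nonumber\\
\vev{\cQ_2}/\cN&=-0.401\,z^{-0.395}+0.001\,z^{-1.689},\nonumber\\
\vev{\cQ_3}/\cN&=0.105\,z^{-0.395}+0.019\,z^{-1.689},\\
\vev T/(m_s\cN)&=\left(0.436-\tfrac16B_T\right)z^{-2/3}-0.439\,z^{-0.395}+0.009\,z^{-1.689}-0.006\,z^{-5/4}.\nonumber
\end{align}
We insert these and (\ref{erun}) in (\ref{X7}) and average over $y$. In terms of the coefficients at $M_W$,
\begin{equation}\label{res7}
\vev X=-\big[(1.8-0.9B_T)\,e_1+(0.13-0.14B_T)\,e_2\big]\times10^{-4}\GeV^6 .
\end{equation}
The least restrictive choice, $B_T=1$, gives $\Imk\lesssim1\times10^{-3}$ for the singlet and the diquark, and $3\times10^{-3}$ for the octet.

\paragraph*{The case $P=P_L$.}
Here the condensate dominates, and we drop $m_u$. The operator $H=\bar d\sla q\sla JP_Ls$ is Fierz symmetric under $2\leftrightarrow4$. In $H_a+H_b$ we may replace $q$ by $(p_3-p_1)/2$, which gives zero by the equations of motion. Thus $H_a=-H_b$, and
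\begin{equation}
X=\frac\sigma{m_c^2}\Big\{e_1\big[C_-H_b-2C_0m_s\cQ_4\big]-e_2\big[C_0H_b+2m_s(C_2\cQ_5+C_1\cQ_4)\big]\Big\}_{\mu=m_c}.
\end{equation}
In vacuum saturation the direct contraction of $H_b$ is $m_s\cN$. Since $H_a=-H_b$, the exchange contraction is $-1/3$ of that, and $\vev{H_b}=\frac23m_s\cN$. We find
\begin{align}
\vev X&\simeq-\frac43\,\frac{m_s}{m_c}\,\Sigma\,\big[(C_2+5C_1)\,e_1+C_0\,e_2\big]_{\mu=m_c}\nonumber\\
&=\big[3.1\,e_1+1.4\,e_2\big]_{\mu=M_W}\times10^{-5}\GeV^6 .\label{res8}
\end{align}
This gives $\Imk\lesssim3\times10^{-3}$, $6\times10^{-3}$ and $3\times10^{-2}$ for the singlet, the diquark and the octet. There are partial cancellations in (\ref{res8}), so these three numbers indicate only orders of magnitude.

\section{Model Independent Analysis}\label{general}

We now show that no operator has been missed. We classify operators first and mediators second, so the classification also covers New Physics that is loop induced or strongly coupled.

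Consider the dimension-six four-quark operators that are invariant under $SU(3)_C\times SU(2)_L\times U(1)_Y$, annihilate two second generation quarks, and create two first generation quarks. Like Ref.~\cite{BN}, we neglect the Cabibbo rotation inside the doublets. It generates operators of other flavors, which have constraints of their own. We also leave aside modified $W$ couplings, which are not specific to this decay (see Ref.~\cite{Alioli}).

To contain the fields $\bar u\bar dcs$, each of the two pairs must be of type $QQ$, $u_Rd_R$, $Qu_R$ or $Qd_R$. Their hypercharges are $1/3$, $1/3$, $5/6$ and $-1/6$. The two pairs must have equal hypercharge, which leaves six combinations. In each of them the pairs can be color antitriplets or sextets.

Once the color is chosen, the other contractions are fixed:
\begin{itemize}
\item A $Qu_R$ or $Qd_R$ pair is a weak doublet and a Lorentz vector.
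\item If both pairs are $u_Rd_R$, or both are $QQ$, each must be a Lorentz scalar. For two identical doublets, Fermi statistics then ties the antitriplet to a weak singlet and the sextet to a weak triplet.
\item If one pair is $QQ$ and the other is $u_Rd_R$, both are weak singlets. Fermi statistics ties the antitriplet to a Lorentz scalar and the sextet to a Lorentz tensor.
\end{itemize}
There are thus twelve operators. They are listed in Table~\ref{ops}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|}
\hline
~Created~&~Annihilated~&~$(SU(3)_C,SU(2)_L)$ of a pair~&~Constraint~\\
\hline\hline
$Q_1d_R$&$Q_2s_R$&$(\bar{\bf3},{\bf2})$, $({\bf6},{\bf2})$&tree level $\Delta S=2$\\
$Q_1u_R$&$Q_2c_R$&$(\bar{\bf3},{\bf2})$, $({\bf6},{\bf2})$&tree level $\Delta C=2$\\
$Q_1Q_1$&$Q_2Q_2$&$({\bf6},{\bf3})$&~tree level $\Delta S=2$ and $\Delta C=2$~\\
\hline
$u_Rd_R$&$c_Rs_R$&$(\bar{\bf3},{\bf1})$, $({\bf6},{\bf1})$&Eqs.~(\ref{SD}), (\ref{LD})\\
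$Q_1Q_1$&$Q_2Q_2$&$(\bar{\bf3},{\bf1})$&Eq.~(\ref{LLbound})\\
$Q_1Q_1$&$c_Rs_R$&$(\bar{\bf3},{\bf1})$, $({\bf6},{\bf1})$&Eq.~(\ref{res7})\\
$u_Rd_R$&$Q_2Q_2$&$(\bar{\bf3},{\bf1})$, $({\bf6},{\bf1})$&Eq.~(\ref{res8})\\
\hline
\end{tabular}
\caption{The twelve gauge invariant four-quark operators for $c\to du\bar s$.}\label{ops}
\end{table}

If the pairs carry weak isospin, the operator also has a $\bar d\bar dss$ or a $\bar u\bar ucc$ component. This happens for five operators, and for them the tree level bounds of Ref.~\cite{BN} give $G_N\lesssim10^{-6}\,G_F$. The other seven have weak singlet pairs and no such component. They are the two operators of Section~\ref{RR}, the one of Section~\ref{LL} and the four of Section~\ref{mixed}.

For a general combination of the seven, $\vev X$ is the sum of the linear expressions found above. A single observable cannot exclude tuned combinations, such as $r_+\simeq-2r_-$ in the right-handed sector.

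The tree level mediators can be read off from the three ways of splitting each operator into two scalar or vector bilinears (compare Ref.~\cite{dict}). Vector bosons with zero hypercharge are real fields, so the squares of their flavor changing couplings give tree level mixing~\cite{BN}. The remaining possibilities are the eleven in Table~\ref{bounds}.

\begin{table}[ht]
\begin{tabular}{|c|c||c|c||c|}
\hline
~Fields~&~Mediator~&~Bound I~&~Bound II~&~$\rho$~\\
\hline\hline
$\bar u_R\bar d_Rc_Rs_R$&$\cS({\bf3},{\bf1},-1/3)$&$3\times10^{-3}$&$3\times10^{-4}$&1\\
&$\cS(\bar{\bf6},{\bf1},-1/3)$&$3\times10^{-3}$&$6\times10^{-4}$&1\\
&$\cV({\bf1},{\bf1},1)$&$3\times10^{-3}$&$4\times10^{-4}$&1\\
&$\cV({\bf8},{\bf1},1)$&--&$6\times10^{-4}$&0.4\\
\hline
$\bar u_L\bar d_Lc_Ls_L$&$\cS({\bf3},{\bf1},-1/3)$&$2\times10^{-3}$&--&1\\
\hline
$\bar u_L\bar d_Lc_Rs_R$&$\cS({\bf1},{\bf2},1/2)$&--&$1\times10^{-3}$&7\\
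&$\cS({\bf3},{\bf1},-1/3)$&--&$1\times10^{-3}$&3\\
&$\cS({\bf8},{\bf2},1/2)$&--&$3\times10^{-3}$&2\\
\hline
$\bar u_R\bar d_Rc_Ls_L$&$\cS({\bf1},{\bf2},1/2)$&--&$3\times10^{-3}$&7\\
&$\cS({\bf3},{\bf1},-1/3)$&--&$6\times10^{-3}$&3\\
&$\cS({\bf8},{\bf2},1/2)$&--&$3\times10^{-2}$&2\\
\hline
\end{tabular}
\caption{Upper limits on $\Imk$ for scalar ($\cS$) and vector ($\cV$) mediators. Bound I uses lattice matrix elements and, where needed, the inequality (\ref{pos}). Bound II uses estimated matrix elements: Eq.~(\ref{Bval}) in the first block, $B_T\leq1$ in the third, and vacuum saturation in the fourth. In naive factorization, the CP violating fraction of the $D^0\to K^+\pi^-$ amplitude is $\rho\,\Imk$.}\label{bounds}
\end{table}

\section{Conclusions}\label{conc}

A scalar diquark with right-handed couplings cannot give the 30\% CP violating contribution to $D^0\to K^+\pi^-$ that Ref.~\cite{BN} left open. The product of couplings that enters the decay also enters $\epsilon_K$, through a short distance and a long distance term that have the same sign in the chiral limit. The first term limits the effect to $3\times10^{-3}$. With the large-$N_c$ value of the second, the limit is $3\times10^{-4}$. The direct asymmetry is then at most about $6\times10^{-4}$ for any strong phase, a tenth of the present experimental error. These bounds hold for any diquark mass above the weak scale and do not depend on how the diquark decays.

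Seven operators avoid tree level meson mixing. For the three vector operators, which include two of the three structures proposed in Ref.~\cite{DG}, no single mediator gives more than a few per mille. This is below the precision of current charm mixing fits.

For the four scalar operators we have not obtained firm bounds. Our estimates allow up to about 1\% for $\bar u_L\bar d_Lc_Rs_R$, and 2--6\% for $\bar u_R\bar d_Rc_Ls_L$. A lattice calculation of $\vev T$ would settle the first case, while the second requires six-quark matrix elements. Unless there are cancellations in $\epsilon_K$, a CP asymmetry at the percent level in DCS decays would point to these scalar operators.

\begin{thebibliography}{99}
\bibitem{comb} LHCb Collaboration, arXiv:2611.26449.
\bibitem{AKpi} LHCb Collaboration, arXiv:2407.18001.
\bibitem{BN} S.~Bergmann and Y.~Nir, JHEP {\bf09} (1999) 031, hep-ph/9909391.
\bibitem{DG} G.~D'Ambrosio and D.-N.~Gao, hep-ph/0105078.
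\bibitem{BGM} M.~Bordone, A.~Greljo and D.~Marzocca, arXiv:2103.10332.
\bibitem{LR} P.~Langacker and S.~Uma Sankar, Phys.\ Rev.\ D {\bf40} (1989) 1569; D.~London and D.~Wyler, Phys.\ Lett.\ B {\bf232} (1989) 503.
\bibitem{RPV} R.~Barbieri and A.~Masiero, Nucl.\ Phys.\ B {\bf267} (1986) 679; C.~E.~Carlson, P.~Roy and M.~Sher, hep-ph/9506328.
\bibitem{Slavich} P.~Slavich, hep-ph/0008270.
\bibitem{double} F.~J.~Gilman and M.~B.~Wise, Phys.\ Rev.\ D {\bf27} (1983) 1128; L.~Vale Silva, arXiv:2201.03038.
\bibitem{cond} H.~Georgi, hep-ph/9209291; I.~I.~Bigi and N.~G.~Uraltsev, hep-ph/0005089.
\bibitem{soft} M.~Knecht, S.~Peris and E.~de Rafael, hep-ph/9812471; J.~F.~Donoghue and E.~Golowich, hep-ph/9911309.
\bibitem{Witten} E.~Witten, Phys.\ Rev.\ Lett.\ {\bf51} (1983) 2351; see also J.~Comellas, J.~I.~Latorre and J.~Taron, hep-ph/9507258.
\bibitem{BGS} J.~Brod, M.~Gorbahn and E.~Stamou, arXiv:1911.06822.
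\bibitem{RBC} P.~A.~Boyle {\it et al.} (RBC and UKQCD Collaborations), arXiv:2404.02297.
\bibitem{FLAG} Y.~Aoki {\it et al.} (Flavour Lattice Averaging Group), arXiv:2411.04268.
\bibitem{BMU} A.~J.~Buras, M.~Misiak and J.~Urban, hep-ph/0005183.
\bibitem{FNAL} A.~Bazavov {\it et al.} (Fermilab Lattice and MILC Collaborations), arXiv:1706.04622.
\bibitem{DY} LHCb Collaboration, arXiv:2105.09889 (average with earlier LHCb results).
\bibitem{Alioli} S.~Alioli, V.~Cirigliano, W.~Dekens, J.~de Vries and E.~Mereghetti, arXiv:1703.04751.
\bibitem{dict} J.~de Blas, J.~C.~Criado, M.~P\'erez-Victoria and J.~Santiago, arXiv:1711.10391.
\end{thebibliography}

\end{document}
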